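\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Act}{\mathtt{Act}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\ff}{\mathbf{ff}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\nil}{\mathtt{0}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\md}{\mathrm{md}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\traces}{\mathrm{traces}}
\newcommand{\Succ}{\mathtt{Succ}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\US}{\mathsf{US}}
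\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Deciding characteristic formulae through first models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula is characteristic for a process if its models are exactly the processes above that process in a given behavioural preorder. Aceto, Achilleos, Chalki and Ing\'olfsd\'ottir classified the complexity of recognizing such formulae, and of the related satisfiability and primality problems, for the simulation-based semantics in van Glabbeek's spectrum.

This paper gives a short, uniform proof of their classification. We list all processes in Ackermann's order and show that the first model of a formula is minimal for the preorder at hand and is built from first models of sets of subformulae. The $\cP$, $\coNP$ and $\PSPACE$ bounds for primality all follow from these two facts. The argument also proves the conjecture that characteristic formulae for trace simulation can be recognized in $\DP$.
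\end{abstract}

\noindent\textbf{Keywords:} characteristic formulae, prime formulae, nested simulation, modal logic, computational complexity.

\section{Introduction}

The behavioural relations in van Glabbeek's spectrum~\cite{Glabbeek} are matched by fragments of Hennessy--Milner logic~\cite{HM}: one process lies below another when every formula of the fragment that holds in the first also holds in the second. For a finite, loop-free process, a single \emph{characteristic formula} captures all of these properties at once~\cite{GS,ADFI}. Checking such a formula is the same task as checking the preorder against a fixed process, so it is natural to ask which specifications are of this kind.

A semantic answer goes back to Boudol and Larsen~\cite{BL} and was extended to the spectrum by Aceto, Della Monica, F\'abregas and Ing\'olfsd\'ottir~\cite{ADFI}: the characteristic formulae are those that are satisfiable and \emph{prime}. The algorithmic question was answered for bisimilarity in~\cite{Achilleos,AAFI}. For the simulation-based preorders it was studied by Aceto, Achilleos, Chalki and Ing\'olfsd\'ottir in~\cite{CSL,GandALF}, and in full in~\cite{AACI}. They found that primality is in $\cP$ at the coarse end of the spectrum, $\coNP$-complete for 2-nested simulation, and $\PSPACE$-complete for $n$-nested simulation with $n\geq3$.

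Their upper bounds, which are the only earlier ones we know of, use several different methods. Simulation is handled by a sequent calculus and alternating reachability. Complete and ready simulation each need a rewriting phase as well. The case $n\geq3$ rests on two families of games, and the case $n=2$ on an extended tableau construction. For trace simulation, membership in $\DP$ is left as a conjecture.

\paragraph{Our contributions}
We replace these methods by one idea. A formula is characteristic when it has a least model, and the difficulty is to find a candidate for that model. We fix a single linear order on all processes, independent of the semantics, and take the model that comes \emph{first}. Two short lemmas show that the first model is minimal for the preorder (Lemma~\ref{lem:min}) and has the shape of a tableau (Lemma~\ref{lem:shape}). It then remains to test whether some model fails to lie above it, which is an ordinary satisfiability question. Trace simulation needs no special treatment, and so the conjecture of~\cite{AACI} follows too. No result of~\cite{AACI,CSL,GandALF} is assumed.

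Several ingredients are borrowed. The order is Ackermann's coding of hereditarily finite sets~\cite{Ackermann}, a relative of the nested multiset order~\cite{DM}. Lemma~\ref{lem:min} uses the removal of `little brothers' from simulation minimization~\cite{BG}. The preorders are presented as constrained simulations~\cite{FG}, and the tableau step is the classical one~\cite{Ladner,HalpernMoses}. Running a tableau alongside a behavioural comparison is an idea found in~\cite{Achilleos,AACI}. Testing a pair of models through a product comes from the treatment of 2-nested simulation in~\cite{AACI}. The lower bounds adapt reductions from~\cite{AACI,Achilleos,SSS}. What we believe to be new is the use of first models and the proofs of the upper bounds that result from it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Processes and behavioural relations}

Let $\Act$ be a finite, non-empty set of actions. As in~\cite{AACI}, processes are finite and loop-free. Everything below is invariant under bisimilarity, so we identify bisimilar processes. A \emph{process} is then, inductively, a finite set of pairs $(a,p')$ with $a\in\Act$ and $p'$ a process. If $(a,p')\in p$, we call $p'$ an \emph{$a$-successor} of $p$.

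We write $\nil$ for the empty set and $a.p$ for $\{(a,p)\}$. The initial actions $I(p)$, the set $\traces(p)$ and $\depth(p)$ have their usual meanings. The \emph{size} $|p|=1+\sum_{(a,p')\in p}|p'|$ counts the nodes of $p$ drawn as a tree.

\begin{defi}[\cite{Glabbeek,GV}]
Let $X$ be one of $S=1S$, $CS$, $RS$, $TS$, or $nS$ with $n\geq2$. The \emph{simulation}, \emph{complete simulation}, \emph{ready simulation}, \emph{trace simulation} and \emph{$n$-nested simulation} preorders are defined recursively by
\[
p\lesssim_X q\quad\text{iff}\quad p\sqsubseteq_X q\ \text{ and }\ q\preceq_X p .
\]
Here $p\sqsubseteq_X q$ means that for each $(a,p')\in p$ there is $(a,q')\in q$ with $p'\lesssim_X q'$. The constraint $q\preceq_X p$ is given in the second column of Table~\ref{tab:defs}. We write $p\equiv_X q$ if $p\lesssim_X q$ and $q\lesssim_X p$.
\end{defi}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
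\hline
$X$ & $q\preceq_X p$ & extra formulae of $\LL_X$\\
\hline
$S$ & always & none\\
$CS$ & $p=\nil$ implies $q=\nil$ & $\zero=\bigwedge_{a\in\Act}[a]\ff$\\
$RS$ & $I(q)\subseteq I(p)$ & $[a]\ff$, for $a\in\Act$\\
$TS$ & $\traces(q)\subseteq\traces(p)$ & $[w]\ff$, for $w\in\Act^*$\\
$nS$, $n\geq2$ & $q\lesssim_{(n-1)S}p$ & $\neg\psi$, for $\psi\in\LL_{(n-1)S}$\\
\hline
\end{tabular}
\caption{The constraints and the logics.}\label{tab:defs}
\end{table}

For $CS$, $RS$ and $TS$ the constraint is usually stated symmetrically, but the other half follows from $p\sqsubseteq_Xq$. All three relations are preorders, and
\[
\cdots\subseteq{\lesssim_{3S}}\subseteq{\lesssim_{2S}}\subseteq{\lesssim_{TS}}\subseteq{\lesssim_{RS}}\subseteq{\lesssim_{CS}}\subseteq{\lesssim_S}.
\]
On trees, each $\lesssim_X$ can be decided in polynomial time by tabulating it over pairs of nodes. (For $TS$, note that a tree has no more traces than nodes.) We drop the subscript $X$ when it is clear. The words \emph{above}, \emph{below}, \emph{least} and \emph{minimal} refer to $\lesssim_X$.

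\begin{lem}\label{lem:sandwich}
If $r\sqsubseteq m\sqsubseteq p$ and $r\lesssim p$, then $r\lesssim m\lesssim p$. In particular, $p\sqsubseteq q\sqsubseteq p$ implies $p\equiv q$.
\end{lem}
\begin{proof}
We know $p\preceq r$, and we need $m\preceq r$ and $p\preceq m$. For $X\in\{S,CS,RS,TS\}$, the relation $\sqsubseteq$ is contained in $\preceq$, so $m\preceq p\preceq r\preceq m$. For $X=nS$ with $n\geq2$, we use induction on $n$. With $Y=(n-1)S$ we have $r\sqsubseteq_Ym\sqsubseteq_Yp\sqsubseteq_Yr$. The second assertion of the lemma for $Y$ gives $r\equiv_Ym\equiv_Yp$.
\end{proof}

\subsection{Modal logics}

Formulae are built from $\true$ and $\ff$ with $\wedge$, $\vee$, \emph{diamonds} $\dia a\psi$ and \emph{boxes} $[a]\psi$, and have their standard semantics. We write $\neg\psi$ for the negation of $\psi$ in this normal form, and $\dia w$ and $[w]$ for the strings of modalities along a word $w$. A finite set of formulae is read as a conjunction. The notations $|\varphi|$, $\Sub(\varphi)$ and $\md(\varphi)$ denote length, set of subformulae and modal depth. We let $\delta(\Gamma)$ be the number of occurrences of diamonds in $\Gamma$.

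The logic $\LL_X$ is generated by $\wedge$, $\vee$ and $\dia a$ from $\true$, $\ff$ and the extra formulae in Table~\ref{tab:defs}. Thus $\LL_S\subseteq\LL_{CS}\subseteq\LL_{RS}\subseteq\LL_{TS}\subseteq\LL_{2S}\subseteq\LL_{3S}\subseteq\cdots$, and $\LL_{2S}$ consists of the formulae with no diamond in the scope of a box. A routine induction gives the easy half of the modal characterizations in~\cite{Glabbeek,GV}, which we call \emph{monotonicity}:
\[
\text{if }\varphi\in\LL_X,\ p\models\varphi\text{ and }p\lesssim_Xq,\text{ then }q\models\varphi .
\]

\begin{defi}
A formula $\varphi\in\LL_X$ is \emph{prime} if, for all $\varphi_1,\varphi_2\in\LL_X$, $\varphi\models\varphi_1\vee\varphi_2$ implies $\varphi\models\varphi_1$ or $\varphi\models\varphi_2$. It is \emph{characteristic} if, for some process $p$, its models are exactly the $q$ with $p\lesssim_Xq$.
\end{defi}

Unsatisfiable formulae are prime. By monotonicity, $\varphi$ is characteristic iff it has a least model.

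We use the standard characteristic formula of a process (cf.~\cite{ADFI}),
\[
\chi_X(p)=\kappa_X(p)\wedge\bigwedge_{(a,p')\in p}\dia a\chi_X(p'),
\]
where $\kappa_X(p)$ expresses the constraint. We put $\kappa_S(p)=\true$. The formula $\kappa_{CS}(p)$ is $\zero$ if $p=\nil$ and $\true$ otherwise. With the convention $\chi_{0S}(p)=\true$, the remaining cases are
\begin{gather*}
\kappa_{RS}(p)=\bigwedge_{a\notin I(p)}[a]\ff,\qquad
\kappa_{TS}(p)=\bigwedge_{w\in\traces(p),\ wa\notin\traces(p)}[wa]\ff,\\
\kappa_{nS}(p)=\chi_{(n-2)S}(p)\wedge\bigwedge_{a\in\Act}[a]\bigvee_{(a,p')\in p}\kappa_{nS}(p')\qquad(n\geq2).
\end{gather*}
These formulae transcribe the definitions. By induction on $n$ and $p$,
\[
q\models\kappa_X(p)\iff q\preceq_Xp,\qquad q\models\chi_X(p)\iff p\lesssim_Xq .
\]
Both belong to $\LL_X$ and have modal depth at most $\depth(p)+1$. For fixed $X$, their length is polynomial in $|p|+|\Act|$. Moreover, $\neg\kappa_X(p)\in\LL_S$ for $X\in\{S,CS,RS,TS,2S\}$, and $\neg\kappa_{3S}(p)\in\LL_{2S}$.

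\subsection{The tableau step}

An \emph{expansion} of a finite set $\Gamma$ is a set of diamonds and boxes obtained from $\Gamma$ by repeatedly deleting $\true$, replacing a conjunction by its conjuncts, and replacing a disjunction by one of its disjuncts. If $D$ is a set of diamonds and boxes, each $\dia a\psi\in D$ has the \emph{demand}
\[
D(a,\psi)=\{\psi\}\cup\{\theta\mid[a]\theta\in D\}.
\]
The demands of an expansion of $\Gamma$ consist of subformulae of $\Gamma$ and have smaller modal depth than $\Gamma$. The following facts are immediate.
\begin{itemize}
\item[(T1)] A process satisfies $\Gamma$ iff it satisfies some expansion of $\Gamma$.
\item[(T2)] If $p\models D$, then each demand $D(a,\psi)$ holds in some $a$-successor of $p$. Conversely, if $q_{a,\psi}\models D(a,\psi)$ for every $\dia a\psi\in D$, then the set of all pairs $(a,q_{a,\psi})$ satisfies $D$.
\item[(T3)] If $D$ is an expansion of $\Gamma\subseteq\LL_{2S}$, then $\sum_{\dia a\psi\in D}\bigl(\delta(D(a,\psi))+1\bigr)\leq\delta(\Gamma)$, because boxes contain no diamonds.
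\end{itemize}

\subsection{Complexity classes}

The class $\DP$ consists of the intersections of a language in $\NP$ with a language in $\coNP$~\cite{PY}. A problem is $\US$-hard if the problem of deciding whether a propositional formula has exactly one satisfying assignment reduces to it~\cite{BlassG}. We also use the $\NP$-completeness of propositional satisfiability and the $\PSPACE$-completeness of truth for prenex quantified Boolean formulae with a matrix in conjunctive normal form~\cite{SM}. The action set is \emph{bounded} if it is fixed, and \emph{unbounded} if it is part of the input.

\section{An overview of the results}

\begin{thm}\label{thm:main}
The problems of deciding whether $\varphi\in\LL_X$ is satisfiable, prime or characteristic have the following complexity.
\begin{center}\upshape\small
\begin{tabular}{|l|c|c|c|}
\hline
$X$ & satisfiable & prime & characteristic\\
\hline
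$S$; $CS$; $RS$ with bounded $\Act$ & in $\cP$ & in $\cP$ & in $\cP$\\
$RS$ with unbounded $\Act$; $TS$; $2S$ & $\NP$-complete & $\coNP$-complete & $\US$-hard, in $\DP$\\
$nS$, $n\geq3$ & $\PSPACE$-complete & $\PSPACE$-complete & $\PSPACE$-complete\\
\hline
\end{tabular}
\end{center}
The lower bounds for $TS$ and $nS$, $n\geq2$, hold for every fixed $\Act$ with at least two actions. All three problems are fixed-parameter tractable with respect to $\md(\varphi)$ and $|\Act|$.
\end{thm}

This is the classification of~\cite[Tables 1--3]{AACI}, together with the new $\coNP$ and $\DP$ upper bounds for $TS$. We do not track the exact running times given there.

\paragraph{Outline}
Section~\ref{sec:first} proves the two lemmas on first models. Sections~\ref{sec:sat}, \ref{sec:prime} and~\ref{sec:char} establish the three columns of Theorem~\ref{thm:main}. Section~\ref{sec:equiv} recovers the bounds of~\cite[Table 4]{AACI} for the induced equivalences.

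\section{First models}\label{sec:first}

Number the actions $0,\dots,k-1$ and assign natural numbers to pairs and processes by
\[
\#(a,p')=k\cdot\#p'+a,\qquad\#p=\sum_{e\in p}2^{\#e}.
\]
By induction on depth, distinct processes receive distinct numbers, and so do distinct pairs. We compare processes, and pairs, by their numbers. The symbol $<$ and the words \emph{smaller}, \emph{larger} and \emph{first} refer to this order. Binary notation gives two facts.
\begin{itemize}
\item[(O1)] For $p\neq q$, we have $p<q$ iff the largest pair in their symmetric difference belongs to $q$.
\item[(O2)] Deleting a pair from $p$ and inserting any number of smaller pairs, possibly none, gives a smaller process.
\end{itemize}

\begin{defi}
For a satisfiable formula or finite set of formulae $\Gamma$, we write $\mu(\Gamma)$ for its first model.
\end{defi}

\begin{lem}[Minimality]\label{lem:min}
Let $\varphi\in\LL_X$. If $q\models\varphi$ and $q\lesssim_X\mu(\varphi)$, then $q\equiv_X\mu(\varphi)$.
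\end{lem}
\begin{proof}
Call a process \emph{reduced} if it is the first in its $\equiv$-class. By Lemma~\ref{lem:sandwich}, the class of a process does not change if we replace a successor by an equivalent one, or delete an $a$-successor that lies below another $a$-successor. So, by (O2), the successors of a reduced process are reduced, and its distinct $a$-successors are incomparable under $\lesssim$.

We claim that \emph{if $r$ is reduced and $r\lesssim s$, then $r\leq s$}. We use induction on the depth of $r$. Suppose that $s<r$, and let $(a,r')\in r\setminus s$ be the largest pair in the symmetric difference. Choose $(a,s')\in s$ with $r'\lesssim s'$. Then $s'\neq r'$, so $r'<s'$ by induction. Hence $(a,s')$ is too large to be in the symmetric difference, and it belongs to $r$ as well. This contradicts the incomparability of the $a$-successors of $r$.

Now let $r$ be the reduced process equivalent to $q$. It satisfies $\varphi$ by monotonicity, and $r\leq\mu(\varphi)$ by the claim. Therefore $r=\mu(\varphi)$.
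\end{proof}

\begin{lem}[Shape]\label{lem:shape}
Let $p=\mu(\Gamma)$, and let $D$ be an expansion of $\Gamma$ that holds in $p$. Then
\[
p\subseteq\{(a,\mu(D(a,\psi)))\mid\dia a\psi\in D\}.
\]
\end{lem}
\begin{proof}
Take $(a,p')\in p$. Delete this pair, and insert $(a,\mu(D(a,\psi)))$ for every $\dia a\psi\in D$ such that $p'\models D(a,\psi)$. The new successors respect the boxes in $D$, and they witness every diamond in $D$ that $(a,p')$ witnessed. So the result is a model of $\Gamma$, and it cannot be smaller than $p$. No inserted pair is larger than $(a,p')$. By (O2), one of them equals $(a,p')$.
\end{proof}

Induction on modal depth, with (T3) for the second part, now gives the following.

\begin{cor}\label{cor:small}
If $\Gamma$ is satisfiable, then $\depth(\mu(\Gamma))\leq\md(\Gamma)$. If in addition $\Gamma\subseteq\LL_{2S}$, then $|\mu(\Gamma)|\leq\delta(\Gamma)+1$.
\end{cor}

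The next criterion drives all our algorithms. The equivalence of (a) and (b) is due to~\cite{ADFI}, and we include a proof that covers every $X$.

\begin{prop}\label{prop:criterion}
For a satisfiable $\varphi\in\LL_X$, the following are equivalent:
\begin{itemize}
\item[(a)] $\varphi$ is prime;
\item[(b)] $\varphi$ is characteristic;
\item[(c)] $\varphi\wedge\neg\chi_X(\mu(\varphi))$ is unsatisfiable.
\end{itemize}
\end{prop}
\begin{proof}
Statement (c) says that $\mu(\varphi)$ is a least model. By Lemma~\ref{lem:min}, any least model is equivalent to $\mu(\varphi)$. So (b) and (c) are equivalent.

Assume (b), and let $\varphi\models\varphi_1\vee\varphi_2$ with $\varphi_1,\varphi_2\in\LL_X$. The least model satisfies some $\varphi_i$, and by monotonicity so does every model. This proves (a).

Assume (a), and put $d=\md(\varphi)$. Up to equivalence, $\LL_X$ has finitely many formulae of modal depth at most $d+1$. Let $\theta$ be the disjunction of those that $\varphi$ does not entail. Since $\varphi$ is satisfiable and prime, some model $r$ of $\varphi$ falsifies $\theta$. Thus $\varphi$ entails every formula of $\LL_X$ of modal depth at most $d+1$ that holds in $r$. By Corollary~\ref{cor:small}, it entails no $\dia w\true$ with $|w|=d+1$, so $\depth(r)\leq d$. Hence $\varphi\models\chi_X(r)$, and $r$ is a least model.
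\end{proof}

\section{The complexity of satisfiability}\label{sec:sat}

\subsection{Computing the first model}

\begin{prop}\label{prop:first-P}
Let $X\in\{S,CS\}$, or let $X=RS$ with bounded $\Act$. In polynomial time one can decide whether $\varphi\in\LL_X$ is satisfiable and, if so, compute $\mu(\varphi)$.
\end{prop}
\begin{proof}
We work bottom-up through the formulae $\psi$ that follow a diamond in $\varphi$, ending with $\psi=\varphi$. All boxes have the form $[a]\ff$, so a satisfiable demand is a singleton. By Lemma~\ref{lem:shape}, if $\psi$ is satisfiable, then $\mu(\psi)$ is a subset of
\[
C=\{(a,\mu(\theta))\mid\dia a\theta\in\Sub(\psi),\ \theta\text{ satisfiable}\}.
\]
It thus suffices to find the first subset of $C$ that satisfies $\psi$, if there is one.

Divide the subsets of $C$ into a bounded number of classes: by their initial actions for $RS$, and into empty and non-empty sets for $S$ and $CS$. Each class has a member that includes all the others. Within a class, $u\subseteq v$ implies $u\lesssim_Xv$, so the models of $\psi$ are closed under supersets.

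If the top member of a class falsifies $\psi$, the class contains no model. Otherwise, start from that member and visit its pairs in decreasing order, deleting a pair whenever the result is still a model in the class. By (O1), this produces the first model in the class. Finally, take the first of these results.

All the trees involved have polynomial size by Corollary~\ref{cor:small}. They can be compared in polynomial time by tabulating (O1) over pairs of nodes.
\end{proof}

For $\LL_{2S}$ and its sublogics, Corollary~\ref{cor:small} puts satisfiability in $\NP$. For an arbitrary formula $\varphi$ the first model may be exponentially large, but we can still navigate it. Call a satisfiable set $\Gamma\subseteq\Sub(\varphi)$ a \emph{name} for the process $\mu(\Gamma)$.

\begin{prop}\label{prop:first-PSPACE}
There is a polynomial-space procedure $\Succ$ that, given $\varphi$ and $\Gamma\subseteq\Sub(\varphi)$, decides whether $\Gamma$ is satisfiable. If it is, $\Succ$ returns a list of at most $|\varphi|$ pairs $(a,\Gamma')$ such that each $\Gamma'$ is a name with $\md(\Gamma')<\md(\Gamma)$, and $\mu(\Gamma)$ is the set of the corresponding pairs $(a,\mu(\Gamma'))$.
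\end{prop}
\begin{proof}
If $\Gamma$ is satisfiable, such a list exists by Lemma~\ref{lem:shape}. The procedure runs through all lists of this format, recognizing names by recursive calls. Each list describes a process. Among the lists whose process satisfies $\Gamma$, it keeps one whose process comes first. If there is none, it reports that $\Gamma$ is unsatisfiable.

Checking $\Gamma$ in such a process, and comparing two such processes by (O1), are depth-first recursions on trees whose depth and branching are at most $|\varphi|$. They store polynomially many names, and they obtain the successors of a node by calling $\Succ$ on a name of modal depth less than $\md(\Gamma)$. So there are at most $|\varphi|+1$ nested calls of $\Succ$, each with polynomial workspace.
\end{proof}

\subsection{Lower bounds}

The first reduction gives $\NP$-hardness here and $\US$-hardness in Section~\ref{sec:char}. It is a variant of the encodings of literals in~\cite{AACI}.

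\begin{lem}\label{lem:prop}
Let $X=RS$ with unbounded $\Act$, or let $X\in\{TS,2S\}$ with $|\Act|\geq2$. From a propositional formula $\beta$ one can compute in polynomial time a formula $\psi_\beta\in\LL_X$ that is satisfiable iff $\beta$ is, and is characteristic iff $\beta$ has exactly one satisfying assignment.
\end{lem}
\begin{proof}
Let $\beta$ be in negation normal form over $x_1,\dots,x_m$, with $m\geq1$. We choose below a formula $\zeta$ and, for each $i$, two incompatible formulae $P_i$ and $N_i$. Put
\[
\psi_\beta=\beta[x_i:=P_i,\ \neg x_i:=N_i]\wedge\bigwedge_{i=1}^m(P_i\vee N_i)\wedge\zeta .
\]
Say that $q$ \emph{realizes} an assignment $\sigma$ if it satisfies $\zeta$, satisfies $P_i$ whenever $\sigma(x_i)=1$, and satisfies $N_i$ whenever $\sigma(x_i)=0$. The models of $\psi_\beta$ are the realizers of the satisfying assignments of $\beta$. It is therefore enough that each $\sigma$ has a least realizer $p_\sigma$, and that no process is below both $p_\sigma$ and $p_\tau$ when $\sigma\neq\tau$.

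For $RS$, take $\Act=\{a_1,\dots,a_m\}$, $P_i=\dia{a_i}\zero$, $N_i=[a_i]\ff$ and $\zeta=\true$. The least realizer is $p_\sigma=\{(a_i,\nil)\mid\sigma(x_i)=1\}$, and different assignments give different initial actions.

For $TS$ and $2S$, fix actions $a\neq b$. Let $u_0$ be the path with label $b^{m-1}$, and let $u_i$ be the path with label $b^{i-1}a$ for $1\leq i\leq m$. Put $p_*=\{(b,u_i)\mid0\leq i\leq m\}$ and
\begin{gather*}
p_\sigma=\{(b,u_0)\}\cup\{(b,u_i)\mid\sigma(x_i)=1\},\\
P_i=\dia b\chi_X(u_i),\qquad N_i=[b^ia]\ff,\qquad\zeta=\dia b\chi_X(u_0)\wedge\kappa_X(p_*).
\end{gather*}
Then $p_\sigma$ realizes $\sigma$, and different assignments give different sets of traces. If $q$ realizes $\sigma$, the diamonds in $\zeta$ and the $P_i$ give $p_\sigma\sqsubseteq q$. It remains to check $q\preceq p_\sigma$. For $TS$, the traces of $q$ are traces of $p_*$, and the $N_i$ exclude those that $p_\sigma$ lacks. For $2S$, every pair in $q$ is of the form $(b,q')$ with $q'\lesssim_Su_i$ for some $i$. If $i\geq1$ and $\sigma(x_i)=0$, then $q'$ lacks the trace $b^{i-1}a$, so $q'\lesssim_Su_0$. Hence $q\lesssim_Sp_\sigma$.
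\end{proof}

The second reduction follows the clause-by-clause encoding of Schmidt-Schau\ss{} and Smolka~\cite{SSS}.

\begin{lem}\label{lem:qbf}
If $|\Act|\geq2$, satisfiability for $\LL_{3S}$ is $\PSPACE$-hard.
\end{lem}
\begin{proof}
Consider a formula $Q_1x_1\cdots Q_mx_m.\,\beta$, where $\beta$ is a conjunction of clauses, none containing complementary literals. Fix actions $a\neq b$, and represent the two truth values by $V_0=\dia{bb}\true$ and $V_1=\dia{ba}\true$. For a clause $C$, let $M_i^C$ be $V_0$ if $x_i\in C$, $V_1$ if $\neg x_i\in C$, and $\true$ otherwise. Let $\circ_i$ be $\wedge$ if $Q_i=\forall$ and $\vee$ if $Q_i=\exists$. Define
\begin{align*}
F_C&=\dia a\bigl(M_1^C\wedge\dia a(M_2^C\wedge\cdots\wedge\dia aM_m^C)\bigr),\\
\theta&=\bigwedge_{i=1}^m[a^{i-1}]\bigl(\dia aV_0\circ_i\dia aV_1\bigr)\wedge\bigwedge_C\neg F_C .
\end{align*}
Since $\neg\theta\in\LL_{2S}$, we have $\theta\in\LL_{3S}$.

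Suppose that the quantified formula is true. Take the tree of plays of a winning strategy for the existential player, with edges labelled $a$. Give each non-root node the extra pair $(b,b.\nil)$ or $(b,a.\nil)$, according as the value just chosen is $0$ or $1$. No play falsifies a clause, so this tree satisfies $\theta$.

Conversely, given a model of $\theta$, the existential player can walk along $a$-transitions, moving in round $i$ to a successor that satisfies $V_v$, where $v$ is the value given to $x_i$. The first part of $\theta$ provides such a successor for some $v$ if $Q_i=\exists$, and for both values if $Q_i=\forall$. If the resulting assignment falsified a clause $C$, the walk would witness $F_C$. So this strategy wins.
\end{proof}

This completes the first column of Theorem~\ref{thm:main}.

\section{The complexity of formula primality}\label{sec:prime}

All the lower bounds follow from those for satisfiability, by a device taken from~\cite{Achilleos,AACI}.

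\begin{lem}\label{lem:plus}
Let $X\neq S$, $\theta\in\LL_X$ and $a\in\Act$. The formula $\zero\vee\dia a\theta$ is prime iff it is characteristic iff $\theta$ is unsatisfiable.
\end{lem}
\begin{proof}
If $\theta$ is unsatisfiable, the only model is $\nil$. Otherwise, the models include $\nil$ and some process $q\neq\nil$, and no process lies below both. Apply Proposition~\ref{prop:criterion}.
\end{proof}

We turn to the upper bounds.

\subsection{Primality for $\LL_S$, $\LL_{CS}$, and $\LL_{RS}$ with a bounded action set}

\begin{thm}\label{thm:P}
For $X\in\{S,CS\}$, and for $X=RS$ with bounded $\Act$, primality is in $\cP$.
\end{thm}
\begin{proof}
Using Proposition~\ref{prop:first-P}, accept if $\varphi$ is unsatisfiable, and otherwise compute $p=\mu(\varphi)$. We fill in a table recording whether $\psi\wedge\neg\chi(r)$ is satisfiable, where $r$ is a node of $p$ and $\psi$ is either $\varphi$ or a formula that follows a diamond in $\varphi$. By Proposition~\ref{prop:criterion}, the entry for $\varphi$ and $p$ decides primality.

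We proceed by increasing depth of $r$, and test separately each disjunct of
\[
\neg\chi(r)=\neg\kappa(r)\vee\bigvee_{(a,r')\in r}[a]\neg\chi(r').
\]
The formula $\psi\wedge\neg\kappa(r)$ lies in $\LL_X$, so Proposition~\ref{prop:first-P} applies to it.

Now consider a disjunct $[a]\eta$, where $\eta=\neg\chi(r')$. Look at the diamonds $\dia a\theta$ in $\psi$ that are not in the scope of another modality. Form $\psi'\in\LL_X$ by replacing each of them with $\ff$ if the table says that $\theta\wedge\eta$ is unsatisfiable. We claim that $\psi\wedge[a]\eta$ is satisfiable iff $\psi'$ is, so that Proposition~\ref{prop:first-P} applies again.

A model of $\psi\wedge[a]\eta$ falsifies the replaced diamonds, and so satisfies $\psi'$. Conversely, a satisfiable expansion $D$ of $\psi'$ is an expansion of $\psi$ that contains no replaced diamond. Its demands are satisfiable singletons $\{\theta\}$. Adding $[a]\eta$ to $D$ turns the demand of $\dia a\theta$ into $\{\theta,\eta\}$, which is satisfiable, and leaves those for other actions unchanged. By (T2), $D\cup\{[a]\eta\}$ has a model.
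\end{proof}

\subsection{Primality for $\LL_{RS}$ with an unbounded action set, $\LL_{TS}$ and $\LL_{2S}$}

In this subsection $X\in\{RS,TS,2S\}$. We show that a non-prime formula has two small models with no model below both, and that such a pair is easy to verify.

\begin{lem}\label{lem:counter}
Let $\Gamma\subseteq\LL_{2S}$, and suppose that $\delta(\neg\kappa_X(r))\leq K$ for every node $r$ of $p$. If $\Gamma\cup\{\neg\chi_X(p)\}$ is satisfiable, it has a model of size at most $(\delta(\Gamma)+1)(K+1)$.
\end{lem}
\begin{proof}
We use induction on the depth of $p$. If the set $\Gamma\cup\{\neg\kappa(p)\}\subseteq\LL_{2S}$ is satisfiable, Corollary~\ref{cor:small} gives a model of size at most $\delta(\Gamma)+K+1$.

Otherwise, $D\cup\{[a]\neg\chi(p')\}$ is satisfiable for some expansion $D$ of $\Gamma$ and some $(a,p')\in p$. Each demand of this set is a demand $\Delta$ of $D$, with or without $\neg\chi(p')$ added. By induction or by Corollary~\ref{cor:small}, it has a model of size at most $(\delta(\Delta)+1)(K+1)$. By (T2) and (T3), these models combine into one of size at most $1+\delta(\Gamma)(K+1)$.
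\end{proof}

The following product adapts the one used for $2S$ in~\cite{AACI}:
\[
p\sqcap q=\{(a,p'\sqcap q')\mid(a,p')\in p,\ (a,q')\in q,\ p'\sqcap q'\lesssim p',\ p'\sqcap q'\lesssim q'\}.
\]
It has size at most $|p||q|$, and can be computed in polynomial time by tabulating over pairs of nodes.

\begin{lem}\label{lem:meet}
If $r\lesssim p$ and $r\lesssim q$, then $r\lesssim p\sqcap q\lesssim p$ and $p\sqcap q\lesssim q$.
\end{lem}
\begin{proof}
We use induction on the depth of $r$. For $(a,r')\in r$, choose $(a,p')\in p$ and $(a,q')\in q$ with $r'\lesssim p'$ and $r'\lesssim q'$. By induction, $(a,p'\sqcap q')\in p\sqcap q$ and $r'\lesssim p'\sqcap q'$. Hence $r\sqsubseteq p\sqcap q$. By definition, $p\sqcap q\sqsubseteq p$ and $p\sqcap q\sqsubseteq q$. Apply Lemma~\ref{lem:sandwich}.
\end{proof}

\begin{thm}\label{thm:coNP}
For $X\in\{RS,TS,2S\}$, primality is in $\coNP$.
\end{thm}
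\begin{proof}
Call two models $p,q$ of $\varphi$ a \emph{conflict} if no model of $\varphi$ lies below both. By Lemma~\ref{lem:meet} and monotonicity, if some model lies below both, then $p\sqcap q$ is such a model. So conflicts can be recognized in polynomial time.

A prime formula has no conflict, since it has either no model or a least one. Suppose that $\varphi$ is not prime. Then it is satisfiable, and $p=\mu(\varphi)$ has size at most $|\varphi|+1$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:counter}, $\varphi$ has a model $q$ of polynomial size with $p\not\lesssim q$. A model below both would be equivalent to $p$ by Lemma~\ref{lem:min}, which would give $p\lesssim q$. Hence $p,q$ is a conflict of polynomial size.
\end{proof}

\subsection{Primality for $\LL_{nS}$, $n\geq3$}

\begin{thm}\label{thm:PSPACE}
For every $n\geq3$, primality for $\LL_{nS}$ is in $\PSPACE$.
\end{thm}
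\begin{proof}
Using Proposition~\ref{prop:first-PSPACE}, accept if $\varphi$ is unsatisfiable. Otherwise, by Proposition~\ref{prop:criterion}, we must test the satisfiability of $\{\varphi,\neg\chi_{nS}(\mu(\varphi))\}$. The second formula may be exponentially long, so we unfold it only as needed.

A \emph{token} is a formula $\neg\chi_{jS}(r)$ or $\neg\kappa_{jS}(r)$, where $r$ is a process that has a name. We store a token as its kind, the index $j$ and a name for $r$. By definition,
\begin{align*}
\neg\chi_{jS}(r)&=\neg\kappa_{jS}(r)\vee\bigvee_{(a,r')\in r}[a]\neg\chi_{jS}(r')&&(j\geq1),\\
\neg\kappa_{jS}(r)&=\neg\chi_{(j-2)S}(r)\vee\bigvee_{a\in\Act}\dia a\bigwedge_{(a,r')\in r}\neg\kappa_{jS}(r')&&(j\geq2),
\end{align*}
and $\neg\chi_{0S}(r)=\neg\kappa_{1S}(r)=\ff$. So a token is a disjunction of polynomially many \emph{alternatives}. Each alternative is either a box followed by one token, or a diamond followed by a conjunction of at most $|\varphi|$ tokens. One call of $\Succ$ suffices to list them.

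Now run the usual tableau procedure. Given a set $\Delta$ of tokens and subformulae of $\varphi$, it tries all expansions of $\Delta$ in turn. It declares $\Delta$ satisfiable if, for one of them, recursive calls find every demand satisfiable. A conjunction of tokens in a demand is split into its conjuncts before the call. The procedure is correct by (T1) and (T2).

The initial set has modal depth at most $\md(\varphi)+1$, and each call lowers the modal depth. It remains to bound the number of tokens in a call. An expansion selects one alternative for each token in $\Delta$, and a demand draws on just one diamond, together with some boxes. The diamond contributes at most $|\varphi|$ tokens. The boxes contribute at most one for each token in $\Delta$. Thus the number of tokens grows by at most $|\varphi|$ per call, and never exceeds $1+|\varphi|(\md(\varphi)+1)$. The whole recursion therefore runs in polynomial space.
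\end{proof}

Together with Lemmas~\ref{lem:prop}, \ref{lem:qbf} and~\ref{lem:plus}, these three theorems give the second column of Theorem~\ref{thm:main}.

\begin{rem}
It matters that all possible matches for a successor are kept together, as a conjunction of tokens. Over $\Act=\{a\}$, the formula
\[
\dia a[a]\ff\wedge\dia{aa}\true\wedge[aaa]\ff
\]
has the single model $\{(a,\nil),(a,a.\nil)\}$. In the game for 2-nested simulation equivalence in~\cite[Section~6.1]{AACI}, whose correctness is sketched there, player $B$ may create a successor labelled $\{[aa]\ff\}$. Player $A$ must then pick one matching successor and show that all models of the two labels are simulation equivalent. She cannot, since both $\nil$ and $a.\nil$ satisfy $[aa]\ff$. As we read its rules, that game therefore needs an adjustment. The complexity bounds are unaffected, as the proofs here show.
\end{rem}

\section{The complexity of deciding characteristic formulae}\label{sec:char}

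\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:criterion}, a formula is characteristic iff it is satisfiable and prime. The upper bounds $\cP$, $\DP$ and $\PSPACE$ therefore follow from the first two columns. Lemma~\ref{lem:prop} gives $\US$-hardness, and Lemmas~\ref{lem:qbf} and~\ref{lem:plus} give $\PSPACE$-hardness.

For fixed-parameter tractability, let $d=\md(\varphi)$. By Corollary~\ref{cor:small}, each of $\varphi$ and $\varphi\wedge\neg\chi_X(\mu(\varphi))$ has a model of depth at most $d+1$ if it has one at all. The number and sizes of the processes of that depth are bounded by a computable function of $d$ and $|\Act|$. Evaluate $\varphi$ in all of them, take the first model, and check whether it lies below the other models found. This decides all three problems in time $f(d,|\Act|)\cdot|\varphi|$ for a computable $f$.
\end{proof}

\section{Characteristic formulae modulo equivalence relations}\label{sec:equiv}

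A formula in $\LL_X$ is \emph{characteristic modulo $\equiv_X$} if its models form a single $\equiv_X$-class.

\begin{cor}
No formula of $\LL_S$ is characteristic modulo $\equiv_S$. Under the assumptions on $\Act$ in Theorem~\ref{thm:main}, deciding whether a formula is characteristic modulo $\equiv_X$ is
\begin{itemize}
\item[(a)] $\coNP$-hard for $RS$ with unbounded $\Act$, for $TS$ and for $2S$;
\item[(b)] in $\DP$ for $2S$, and $\PSPACE$-complete for $nS$ with $n\geq3$;
\item[(c)] fixed-parameter tractable with respect to $\md(\varphi)$ and $|\Act|$ for $TS$.
\end{itemize}
\end{cor}
\begin{proof}
Adding a long enough path to a model of a formula in $\LL_S$ gives an inequivalent model. For the lower bounds, the proof of Lemma~\ref{lem:plus} shows that $\zero\vee\dia a\theta$ is characteristic modulo $\equiv_X$ iff $\theta$ is unsatisfiable.

For the upper bounds in (b), let $\varphi\in\LL_{nS}$ be satisfiable and put $p=\mu(\varphi)$. Some model is inequivalent to $p$ iff $\varphi\wedge\neg\chi_{nS}(p)$ or $\varphi\wedge\neg\kappa_{(n+1)S}(p)$ is satisfiable. The procedure of Theorem~\ref{thm:PSPACE} tests both in polynomial space. If $n=2$, the second formula lies in $\LL_{2S}$ and has polynomial length. By Lemma~\ref{lem:counter} and Corollary~\ref{cor:small}, two inequivalent models can then be chosen of polynomial size whenever they exist. So the equivalence of all models is a $\coNP$ property, and adding satisfiability gives $\DP$.

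For (c), let $d=\md(\varphi)$. Truncating a model of depth greater than $d+1$ at depth $d+1$ gives a model that is deeper than $\mu(\varphi)$, and hence inequivalent to it. So it suffices to inspect the processes of depth at most $d+1$.
\end{proof}

\section{Conclusions}

Finding a least model is the same problem for all the simulation-based semantics: if there is one, the first model in Ackermann's order will do. The three levels in the classification of~\cite{AACI} reflect how accessible that model is. It can be computed in polynomial time at the first level, it has linear size at the second, and it can be navigated in polynomial space at the third.

The order relies on processes being loop-free, so the method does not directly extend to logics with fixed points. It also leaves open the gap between $\US$-hardness and membership in $\DP$, and the lower bounds over a single action.

\begin{thebibliography}{99}

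\bibitem{AACI} L.~Aceto, A.~Achilleos, A.~Chalki and A.~Ing\'olfsd\'ottir. Deciding characteristic formulae: A journey in the branching-time spectrum. arXiv:2505.22277.

\bibitem{CSL} L.~Aceto, A.~Achilleos, A.~Chalki and A.~Ing\'olfsd\'ottir. The complexity of deciding characteristic formulae in van Glabbeek's branching-time spectrum. In \emph{CSL 2025}. arXiv:2405.13697.

\bibitem{GandALF} L.~Aceto, A.~Achilleos, A.~Chalki and A.~Ing\'olfsd\'ottir. The complexity of deciding characteristic formulae modulo nested simulation (extended abstract). In \emph{GandALF 2025}. arXiv:2509.14089.

\bibitem{AAFI} L.~Aceto, A.~Achilleos, A.~Francalanza and A.~Ing\'olfsd\'ottir. The complexity of identifying characteristic formulae. \emph{J. Log. Algebr. Methods Program.} 112:100529, 2020.

\bibitem{ADFI} L.~Aceto, D.~Della Monica, I.~F\'abregas and A.~Ing\'olfsd\'ottir. When are prime formulae characteristic? \emph{Theoret. Comput. Sci.} 777:3--31, 2019.

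\bibitem{Achilleos} A.~Achilleos. The completeness problem for modal logic. In \emph{LFCS 2018}. arXiv:1605.01004.

\bibitem{Ackermann} W.~Ackermann. Die Widerspruchsfreiheit der allgemeinen Mengenlehre. \emph{Math. Ann.} 114:305--315, 1937.

\bibitem{BlassG} A.~Blass and Y.~Gurevich. On the unique satisfiability problem. \emph{Inform. and Control} 55:80--88, 1982.

\bibitem{BL} G.~Boudol and K.~G.~Larsen. Graphical versus logical specifications. \emph{Theoret. Comput. Sci.} 106:3--20, 1992.

\bibitem{BG} D.~Bustan and O.~Grumberg. Simulation-based minimization. \emph{ACM Trans. Comput. Log.} 4:181--206, 2003.

\bibitem{DM} N.~Dershowitz and Z.~Manna. Proving termination with multiset orderings. \emph{Comm. ACM} 22:465--476, 1979.

\bibitem{FG} D.~de Frutos Escrig and C.~Gregorio Rodr\'iguez. Constrained simulations, nested simulation semantics and counting bisimulations. \emph{Electron. Notes Theor. Comput. Sci.} 206, 2008.

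\bibitem{Glabbeek} R.~J.~van Glabbeek. The linear time--branching time spectrum I. In \emph{Handbook of Process Algebra}, pages 3--99. Elsevier, 2001.

\bibitem{GS} S.~Graf and J.~Sifakis. A modal characterization of observational congruence on finite terms of CCS. \emph{Inform. and Control} 68:125--145, 1986.

\bibitem{GV} J.~F.~Groote and F.~Vaandrager. Structured operational semantics and bisimulation as a congruence. \emph{Inform. and Comput.} 100:202--260, 1992.

\bibitem{HalpernMoses} J.~Y.~Halpern and Y.~Moses. A guide to completeness and complexity for modal logics of knowledge and belief. \emph{Artificial Intelligence} 54:319--379, 1992.

\bibitem{HM} M.~Hennessy and R.~Milner. Algebraic laws for nondeterminism and concurrency. \emph{J. ACM} 32:137--161, 1985.

\bibitem{Ladner} R.~E.~Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM J. Comput.} 6:467--480, 1977.

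\bibitem{PY} C.~H.~Papadimitriou and M.~Yannakakis. The complexity of facets (and some facets of complexity). \emph{J. Comput. System Sci.} 28:244--259, 1984.

\bibitem{SSS} M.~Schmidt-Schau\ss{} and G.~Smolka. Attributive concept descriptions with complements. \emph{Artificial Intelligence} 48:1--26, 1991.

\bibitem{SM} L.~J.~Stockmeyer and A.~R.~Meyer. Word problems requiring exponential time. In \emph{STOC 1973}, pages 1--9.

\end{thebibliography}
\end{document}
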